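# Non-equalized $\mathbb C^*$-actions with two fixed point components, and orbifolds with nef tangent bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smooth projective variety of Picard number one with a faithful, non-equalized $\mathbb C^*$-action having two fixed point components is an odd-dimensional quadric or a Lagrangian Grassmannian. No positivity is assumed. The quotients of the Lagrangian Grassmannians by these actions are simply connected Fano orbifolds with nef tangent bundle. They show that the Campana–Peternell statement does not extend to terminal quotient singularities, even if weighted projective spaces and finite quotients are allowed.

## 1. Introduction

The Campana–Peternell Conjecture [CP] predicts that a Fano manifold with nef tangent bundle is rational homogeneous. Occhetta and Solá Conde [OS] proved it in Picard number one for manifolds with an equalized $\mathbb C^*$-action having an isolated extremal fixed point. In place of nefness they only required a *beautiful* family, that is, an unsplit covering family of rational curves whose members are all free. In a recent preprint, Jiang and Li [JL] give a proof of the Conjecture and show that, in Picard number one, a beautiful family alone implies homogeneity.

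Two questions lie beyond these results:

- Can a $\mathbb C^*$-action force homogeneity when we assume neither equalization nor the freeness of any curve?
- Does the Conjecture extend to varieties with quotient singularities?

We study them through the actions with the least possible number of fixed point components, namely two. In the equalized case such varieties are the *drums* of [ORSW]. They correspond to manifolds with two projective bundle structures (see [OSR]), and need not be homogeneous. Our main result settles the other case.

**Theorem 1.1.** *Let $X$ be a smooth complex projective variety of Picard number one, with a faithful $\mathbb C^*$-action having exactly two fixed point components. If the action is not equalized, then $X$ is equivariantly isomorphic to one of the following, with the action of Example 2.4:*

1. *a smooth quadric $Q^{2m+1}$, $m\ge 1$;*
2. *a Lagrangian Grassmannian $\mathrm{LG}(r+1,2r+2)$, $r\ge 1$.*

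In arbitrary Picard number we obtain the following.

**Corollary 1.2.** *Let $X$ be a smooth complex projective variety with a faithful $\mathbb C^*$-action having exactly two fixed point components. Then every finite isotropy group has order at most two. If order two occurs, $X$ has an almost holomorphic fibration whose general fiber is one of the varieties of Theorem 1.1.*

There is no such bound for three components, as the actions on $\mathbb P^2$ show. The closest earlier results assume that the dimensions of the two components add up to $\dim X-1$. Under that hypothesis Li and Tolman [LT] determined the cohomology and the isotropy groups for Hamiltonian circle actions, and Li [Li] identified the Kähler examples with projective spaces and quadrics. That hypothesis excludes the second family as soon as $r\geq 2$.

We turn to the second question. The evident orbifolds with nef tangent bundle are the finite quotients of products of weighted projective spaces and rational homogeneous manifolds. The classification of He and Sun [HS], made under a curvature hypothesis, suggests that there might be no others. The second family in Theorem 1.1 shows that there are.

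**Theorem 1.3.** *For every $r\ge 2$ there is a Fano variety $\overline W_r$ of dimension $r(r+3)/2$ such that:*

1. *its singular locus is $\mathrm{LG}(r,2r)$, with transversal type $\mathbb C^r/\{\pm1\}$; in particular it is terminal for $r\ge3$ and Gorenstein for even $r$;*
2. *its orbifold tangent bundle is nef;*
3. *its smooth locus is simply connected;*
4. *no finite cover of it, étale in codimension one, is a product of weighted projective spaces and rational homogeneous manifolds.*

We do not classify all Fano orbifolds with nef tangent bundle.

In Section 3 we compare the fixed loci of the finite subgroups of $\mathbb C^*$. This gives either a quadric or the weights $(1,\dots,1,2)$ on the normal bundles. In the latter case we show in Section 5 that a projective bundle over a fixed point component carries a smooth $\mathbb P^1$-fibration. To identify this fibration with a beautiful family we need a Chern class inequality, proved in Section 4.

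The idea of obtaining such an inequality from a finite graph, attached to the highest relations of the cohomology ring, comes from [JL, §§1.3 and 3]. There the family is beautiful by hypothesis, whereas here that is what we must prove, so we give a complete argument. The theorems of [JL] are not used.

## 2. Preliminaries

We work over $\mathbb C$. For a vector bundle $N$, we denote by $\mathbb P(N)$ the bundle of lines in $N$, and by $\mathcal O(-1)\subset N$ its tautological bundle. The Poincaré polynomial of $Z$ is $P_Z=\sum_j b_j(Z)t^{j/2}$.

### 2.1. $\mathbb C^*$-actions with two fixed point components

Let $X$ be a smooth projective variety with a $\mathbb C^*$-action whose fixed locus has two components, the source $Y_+$ and the sink $Y_-$. Their normal bundles decompose as
$$N_{Y_\pm/X}=\bigoplus_{w>0}N_\pm^w,$$
where $\mathbb C^*$ acts on $N^w_\pm$ with weight $\pm w$. A faithful action is *equalized* if it is free outside the fixed locus, that is, if only $w=1$ occurs.

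By [BB], the open sets $X^\pm=X\setminus Y_\mp$ are affine space bundles over $Y_\pm$, locally equivariantly isomorphic to the normal bundles. Setting $\nu_\pm=\operatorname{codim}Y_\pm$, we have
$$P_X=P_{Y_+}+t^{\nu_-}P_{Y_-}=t^{\nu_+}P_{Y_+}+P_{Y_-}.\tag{1}$$
If $\nu_\pm\geq2$, then the $X^\pm$ have only constant regular functions, and restriction gives
$$\operatorname{Pic}X\simeq\operatorname{Pic}X^\pm\simeq\operatorname{Pic}Y_\pm.\tag{2}$$

Let $C\simeq \mathbb P^1$ be the normalized closure of an orbit with isotropy group $\mu_b$. If a linearized line bundle $\mathcal L$ has weights $k_\pm$ on $Y_\pm$, then
$$\mathcal L\cdot C=(k_+-k_-)/b.\tag{3}$$

### 2.2. The quotient

Set $X^\circ=X^+\cap X^-$ and $W=[X^\circ/\mathbb C^*]$. The projections $p_\pm:W\to Y_\pm$ are bundles of weighted projective stacks. The identity character defines a line bundle $\mathcal O_W(1)$, which restricts to $\mathcal O(\pm1)$ on the fibers of $p_\pm$.

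Let $\mathcal E$ be a linearized vector bundle with a single weight $k_\pm$ on each $Y_\pm$. On $X^\pm$ it corresponds to a graded module generated in one degree, so it is the pullback of $\mathcal E_{|Y_\pm}$. Descending to $W$ gives
$$p_-^*(\mathcal E_{|Y_-})\simeq p_+^*(\mathcal E_{|Y_+})\otimes\mathcal O_W(k_+-k_-).\tag{4}$$
Applied to an ample line bundle, this shows that $(p_+,p_-)$ has finite fibers. In particular,
$$\dim Y_\mp\ge\nu_\pm-1.\tag{5}$$

### 2.3. Chains

**Lemma 2.1.** *Let $f:V\to Y$ and $g:V\to Y'$ be smooth morphisms with connected fibers between smooth projective varieties. Assume that $Y$ is rationally connected of Picard number one, and that $f$ is not constant on the fibers of $g$.*

1. *If $x\in H^j(Y,\mathbb C)$ with $j>0$, and $f^*x$ is a pullback from $Y'$, then $x=0$.*
2. *If $\mathcal E$ is a vector bundle on $Y$, and $f^*\mathcal E$ is a pullback from $Y'$, then $\mathcal E$ is trivial.*

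*Proof.* Chains of images of fibers of $g$ define an equivalence relation on $Y$, which has an almost holomorphic quotient [Ko, IV.4.16]. The quotient is a point, since otherwise a nonzero effective divisor would miss a curve.

Chains of length $k$ starting at a fixed point, with a marked endpoint, are parametrized by an iterated fiber product $T_k$, which is smooth, projective and irreducible. The images of the endpoint maps $T_k\to Y$ increase with $k$ and cover $Y$, so one of these maps is surjective.

By hypothesis, the pullbacks of $x$ or $\mathcal E$ by this map agree with their pullbacks by the constant initial point map. This proves (1), and shows that $\mathcal E$ is numerically flat. By [DPS, Theorem 1.18], $\mathcal E$ is an iterated extension of flat bundles. It is trivial because $\pi_1(Y)=1$ and $H^1(Y,\mathcal O_Y)=0$. ∎

### 2.4. Families of rational curves

A *beautiful family* on $Y$ is a proper covering component of $\operatorname{RatCurves}^n(Y)$ whose members are all free. Its evaluation morphism is smooth. We will use the following two results.

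**Theorem 2.2** ([La]). *A smooth projective variety of positive dimension which is the image of a projective space under a morphism is a projective space.*

**Theorem 2.3** ([OSW, Theorem 1.1]). *A Fano manifold of Picard number one is rational homogeneous if it has a beautiful family all of whose evaluation fibers are rational homogeneous.*

By the description of lines in [LM, Section 4], there are three cases in which the lines through a point of a rational homogeneous manifold of Picard number one are parametrized by $\mathbb P^{r-1}$, $r\geq 2$. They are $\mathbb P^r$, $\mathrm{LG}(r,2r)$ and, for $r=2$, the adjoint variety of $G_2$. The tangent map is given by $\mathcal O(k)$, with $k=1,2,3$ respectively.

### 2.5. Actions on rational homogeneous varieties

**Example 2.4.** On $Q^{2m+1}=\{z^2+\sum_{i=0}^m x_iy_i=0\}$, let $t$ act by $(x,y,z)\mapsto(tx,t^{-1}y,z)$. The fixed locus consists of two copies of $\mathbb P^m$. The weights $w=1,2$ have multiplicities $1,m$.

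Next, let $V$ be a symplectic vector space of dimension $2r$ with the trivial action. Add a symplectic plane $\langle v_+,v_-\rangle$ with weights $\pm1$. The invariant Lagrangian subspaces of the sum are the $\Lambda\oplus\langle v_\pm\rangle$, with $\Lambda\subset V$ Lagrangian. Hence the fixed locus in $\mathrm{LG}(r+1,2r+2)$ consists of two copies of $\mathrm{LG}(r,2r)$. If $S$ denotes the tautological subbundle on $\mathrm{LG}(r,2r)$, then $N^1_\pm\simeq S^\vee$ and $N_\pm^2\simeq\mathcal O$.

## 3. Isotropy subvarieties

**Setup 3.1.** $X$ is a smooth projective variety of Picard number one, with a faithful non-equalized $\mathbb C^*$-action whose fixed point components are $Y_+$ and $Y_-$.

Being uniruled, $X$ is Fano. We denote by $L$ the ample generator of $\operatorname{Pic}X$, and by $\delta>0$ the difference between its weights on $Y_+$ and $Y_-$. The varieties $Y_\pm$ are rationally connected, since $X$ dominates them rationally.

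If $b\geq 2$ divides some weight, we denote by $X_b$ the fixed locus of $\mu_b$. It is smooth. It is also connected, because each of its components meets $Y_+\cup Y_-$ and it contains an orbit joining $Y_+$ to $Y_-$. Sections 2.1 and 2.2 apply to the action of $\mathbb C^*/\mu_b$ on $X_b$.

**Lemma 3.2.** *We have $P_{Y_+}=P_{Y_-}$, and $\operatorname{rank}N_+^w=\operatorname{rank}N_-^w$ for every $w$.*

*Proof.* Let $k>0$ be the codimension of some $X_b$. Formula (1), for $X$ and for $X_b$, gives
$$(1-t^{\nu_+})P_{Y_+}=(1-t^{\nu_-})P_{Y_-},\qquad (1-t^{\nu_+-k})P_{Y_+}=(1-t^{\nu_--k})P_{Y_-}.$$
It follows that $(t^{\nu_+}-t^{\nu_-})(1-t^{-k})=0$. Thus $\nu_+=\nu_-$ and $P_{Y_+}=P_{Y_-}$.

The components $Y_\pm$ then have the same codimension in every $X_b$. So, for every $b$, the number of weights divisible by $b$ is the same at both ends. These numbers determine the multiplicities. ∎

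**Notation 3.3.** We set $n=\dim Y_\pm$, $\nu=\nu_\pm$ and $m_w=\operatorname{rank}N^w_\pm$. We denote by $h\geq2$ the largest weight.

By faithfulness there are at least two different weights, so $\nu\ge2$. Then (2) gives $\operatorname{Pic}Y_\pm=\mathbb ZL_\pm$, where $L_\pm=L_{|Y_\pm}$. We define integers $c_w^\pm$ by $c_1(N^w_\pm)=c^\pm_wL_\pm$.

The normal bundle of $X_h$ splits under $\mu_h$ as $\bigoplus_{0<w<h}\mathcal N_w$. The summand $\mathcal N_w$ restricts to $N_+^w$ on $Y_+$ and to $N_-^{h-w}$ on $Y_-$. On the quotient $W_h=\mathbb P(N^h_+)=\mathbb P(N^h_-)$ of $X_h$, formula (4) reads
$$p_-^*N_-^{h-w}\simeq p_+^*N_+^w\otimes\mathcal O_{W_h}(1),\qquad p_-^*L_-\simeq p_+^*L_+\otimes\mathcal O_{W_h}(\delta/h).\tag{6}$$
In particular $m_w=m_{h-w}$ for $0<w<h$.

### 3.1. The largest weight is multiple

**Lemma 3.4.** *If $m_h\ge2$, then $\delta=h$ and $n=\nu-1$. Moreover, there is a smooth invariant divisor $D\in|L|$ containing $X_h$.*

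*Proof.* Let $w$ be the smallest weight. By (6) and Lemma 2.1, the bundle $\mathcal End(N_+^w)$ is trivial. Its global sections form a full matrix algebra, so $N_+^w\simeq\mathcal A^{\oplus m_w}$ for some line bundle $\mathcal A$.

By (6), the degrees of $\mathcal A$ and $L_+$ on a line in a fiber of $p_-:W_h\to Y_-$ are $1$ and $\delta/h$. Since $L_+$ generates the Picard group, $\mathcal A\simeq L_+$ and $\delta=h$.

The functions of lowest positive degree on the fibers of $X^+\to Y_+$ form the bundle $(N^w_+)^\vee$. A nonzero section of the trivial bundle $(N_+^w)^\vee\otimes L_+$ therefore defines a semi-invariant section $\sigma$ of $L$ on $X^+$. It extends to $X$, since $\nu\ge 2$. Its zero divisor $D$ cuts a coordinate hyperplane on every fiber of $X^+\to Y_+$. Thus $D$ is smooth on $X^+$ and contains $X_h$.

The differential of $\sigma$ along $X_h$ is a nonzero section of $\mathcal N_w^\vee\otimes L$. This bundle is trivial on $X_h\setminus Y_-$. As $Y_-$ has codimension $m_h\ge2$ in $X_h$, it is trivial on $X_h$. Hence $d\sigma$ vanishes nowhere on $X_h$, and $D$ is smooth along $Y_-$ as well.

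By (1),
$$P_D-P_X=(t^{\nu-1}-t^\nu)P_{Y_+},$$
so $b_{2\nu-2}(D)\neq b_{2\nu-2}(X)$. The Lefschetz hyperplane theorem gives $2\nu-2\ge\dim D=n+\nu-1$. Together with (5), this gives $n=\nu-1$. ∎

**Proposition 3.5.** *If $m:=m_h\ge2$, then $X\simeq Q^{2m+1}$, with the action of Example 2.4.*

*Proof.* Suppose that $D\ne X_h$. By (2), $D$ has Picard number one. After dividing by the kernel of the action, it satisfies Setup 3.1, and its largest weight still has multiplicity $m$. Lemma 3.4 applied to $D$ gives $n=\nu-2$, a contradiction.

So $D=X_h$, and there is just one weight $w<h$, of multiplicity one. Then $w=h-w$, and faithfulness gives $(w,h)=(1,2)$. We have $\dim X=n+\nu=2m+1$. By (3), an orbit closure in $X_2$ has $L$-degree $1$ and anticanonical degree $2m+1$. The index of $X$ thus equals its dimension, and $X$ is a quadric by [KO].

Up to conjugation, the action is given by a cocharacter $a_0\ge\dots\ge a_m\ge0$ of $\mathrm{SO}_{2m+3}$. The tangent weights at the source are $a_0$ and $a_0\pm a_j$, for $j\geq1$. Since $n=m$ of them vanish, all the $a_j$ are equal. By faithfulness they equal $1$. ∎

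### 3.2. The largest weight is simple

**Lemma 3.6.** *Let $b\ge2$ be a weight which divides no other weight.*

1. *If $m_b=1$, then the quotient $W_b$ of $X_b$ identifies $(Y_+,L_+)$ with $(Y_-,L_-)$, and the line bundles $\mathcal O_{W_b}(1)$ and $N^b_\pm$ are trivial.*
2. *If $m_b\ge2$, then $c_b^-\,\delta/b\le m_b$.*

*Proof.* In case (1) both maps $p_\pm:W_b\to Y_\pm$ are isomorphisms, so they identify the ample generators. By (4), $\mathcal O_{W_b}(1)$ is torsion, hence trivial. Finally, $N^b_\pm\simeq\mathcal O_{W_b}(\mp1)$.

In case (2), $\operatorname{Pic}X_b=\mathbb ZL$. Write $-K_{Y_-}=iL_-$, so that $-K_{X_b}=(i+c_b^-)L$. Formula (3) gives
$$(i+c_b^-)\,\delta/b=2m_b.$$
Let $\ell$ be a general line in a fiber $F\simeq\mathbb P^{m_b-1}$ of $p_+$. The bundle $p_-^*T_{Y_-}|_\ell$ is globally generated, being a quotient of $T_{W_b}|_\ell$. It contains $T_F|_\ell$ as a subsheaf, because $F\to Y_-$ is finite. The quotient sheaf has non-negative degree, so $i\,\delta/b\ge m_b$. ∎

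**Proposition 3.7.** *If $m_h=1$, then $h=2$.*

*Proof.* Let $b$ be the second largest weight, so that $w=h-b$ is the smallest one. If $b=h/2$, then the only weights are $h/2$ and $h$, and we conclude by faithfulness.

Assume that $b>h/2$. Then $b\geq 2$, and $b$ divides no other weight. By Lemma 3.6(1) for the weight $h$, and by (6),
$$N_+^w\simeq N_-^b,\qquad c_w^+=c_b^-,\qquad c_h^+=0.$$

If $m_b=1$, then $N_-^b$ is trivial, hence so is $N_+^w$. A section of its dual is a non-constant regular function on $X^+$, which is impossible.

If $m_b\geq2$, let $\mathcal N$ be the summand of $N_{X_b/X}$ on which $\mu_b$ acts with weight $w$. Then $\mathcal N_{|Y_+}=N_+^w\oplus N_+^h$. So $\mathcal N$ has rank $m_b+1$, and $c_1(\mathcal N)=c_b^-L$.

Each weight of $\mathcal N$ on $Y_+$ exceeds each of its weights on $Y_-$ by a positive multiple of $b$. Applying (3) to $\det\mathcal N$, we get $c_b^-\,\delta/b\ge m_b+1$. This contradicts Lemma 3.6(2). ∎

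## 4. Projective bundles with a smooth $\mathbb P^1$-fibration

**Setup 4.1.** $Y$ is a smooth rationally connected projective variety with $\operatorname{Pic}Y=\mathbb ZL$, $L$ ample. The vector bundle $N$ has rank $r\ge2$ and $c_1(N)=cL$. We set $e:\mathcal U=\mathbb P(N)\to Y$ and $\zeta=c_1(\mathcal O(1))$. There is a smooth $\mathbb P^1$-fibration $\pi:\mathcal U\to\mathcal M$ onto a smooth projective variety, whose fibers have $L$-degree $d>0$, such that
$$\alpha:=c_1(T_\pi)=-2\zeta.$$

This section is devoted to the following inequality.

**Theorem 4.2.** *In Setup 4.1 we have $c>0$.*

### 4.1. The divided difference

Let $A$ and $R$ be the even complex cohomology rings of $Y$ and $\mathcal U$, graded by half the cohomological degree. Then
$$R=A[\zeta]/(q),\qquad q=\zeta^r+c_1(N)\zeta^{r-1}+\dots+c_r(N).$$
If $B$ is the even cohomology of $\mathcal M$, then $R=B\oplus\alpha B$ and $\alpha^2\in B$. Let $s$ be the involution of $R$ which fixes $B$ and sends $\alpha$ to $-\alpha$. Set $\partial=\pi^*\pi_*$. We have
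$$s=1-\alpha\partial,\qquad \partial(xy)=(\partial x)y+s(x)\partial y,\qquad \partial L=d.\tag{7}$$
By Lemma 2.1,
$$A\cap\ker\partial=\mathbb C.\tag{8}$$

Choose a minimal graded presentation $A=P/I$, where $P$ is a polynomial ring. Let $g$ be the largest degree of a variable, and $a$ the largest degree of a minimal generator of $I$.

**Lemma 4.3.** *We have $a\ge2g$ and $a>r$.*

*Proof.* Let $x$ be a variable of degree $g$. Since $A$ is finite-dimensional, some generator of $I$ involves a pure power of $x$. The exponent is at least two by minimality, so $a\geq2g$.

By (7), reducing $\partial$ modulo $\zeta$ gives a derivation $A\to A/(c_r(N))$ of degree $-1$. Lift it to a derivation of $P$ of degree $-1$. If $a\le r$, the lift preserves $I$, because $A\to A/(c_r(N))$ is injective in degrees less than $r$. We obtain a derivation of $A$ sending the nilpotent element $L$ to the nonzero constant $d$, which is impossible in characteristic zero. ∎

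### 4.2. Removing the highest relations

Let $A'$ be the quotient of $P$ by the ideal generated by the elements of $I$ of degree less than $a$. As $r<a$, the polynomial $q$ lifts uniquely, and we set $R'=A'[\zeta]/(q)$. The map $R'\to R$ is bijective in degrees less than $a$, and $R'$ has a presentation with generators and relations in those degrees.

By (7), the map $x\mapsto x+\tau\,\partial x$ is a graded ring homomorphism $R\to R[\tau]/(\tau^2+\alpha\tau)$, where $\deg\tau=1$. It therefore lifts uniquely to a homomorphism $R'\to R'[\tau]/(\tau^2+\alpha\tau)$. This defines $\partial$ and a ring homomorphism $s$ on $R'$, satisfying (7). We have $s^2=1$, since this holds on generators.

The kernel $J$ of $A'\to A$ is generated by its degree $a$ part $K\neq 0$. We have $\partial K=0$, because $\partial K$ lies in the degree $a-1$ part of $JR'$. Hence $\partial$ is linear over the subalgebra $\Gamma\subset A'$ generated by $K$.

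**Lemma 4.4.** *The $\Gamma$-module $A'$ is free, and $\Gamma=\operatorname{Sym}K$.*

*Proof.* Let $\Gamma_j$ be the part of $\Gamma$ of degree $ja$, and let $H$ be the kernel of the surjection
$$A\otimes\Gamma_j\longrightarrow J^j/J^{j+1}.$$
After the flat extension $A\to R$, this map commutes with $\partial$. So $\partial H\subset H\otimes_AR$.

A nonzero element of $H$ of least degree would then be killed by $\partial$. By (8), it would lie in $1\otimes\Gamma_j$. But $\Gamma_j$ injects into $J^j/J^{j+1}$ for degree reasons. Thus $H=0$, and lifts of a homogeneous basis of $A$ form a $\Gamma$-basis of $A'$.

For the second assertion we use the minimality of acyclic closures [Av, Theorem 6.3.5]. For a connected graded $\mathbb C$-algebra $G$ of finite type, it gives a minimal resolution of $\mathbb C$ by a free graded-commutative differential $G$-algebra. In particular, $\operatorname{Tor}^G(\mathbb C,\mathbb C)$ is a free graded-commutative algebra. Its generators of homological degrees one and two correspond to the minimal generators and the minimal relations of $G$.

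Suppose that $\Gamma$ has a relation. Then there is a non-nilpotent element $x\in\operatorname{Tor}_2^\Gamma(\mathbb C,\mathbb C)$ of internal degree at least $2a$. By freeness we have algebra homomorphisms
$$\operatorname{Tor}^\Gamma(\mathbb C,\mathbb C)\simeq\operatorname{Tor}^{A'}(A,\mathbb C)\longrightarrow\operatorname{Tor}^{A'}(\mathbb C,\mathbb C).$$
The image of $x$ is zero, because $\operatorname{Tor}_2^{A'}(\mathbb C,\mathbb C)$ lies in internal degrees at most $\max(2g,a-1)\le a$.

Let $\mathcal F$ be the minimal algebra resolution of $\mathbb C$ over $A'$. The differential of $\mathbb C\otimes_{A'}\mathcal F$ vanishes, so $x$ is represented by a cycle in $A_{>0}\otimes_{A'}\mathcal F$. Since $A_{>0}$ is nilpotent, so is $x$, a contradiction. ∎

### 4.3. The finite graph

Choose a nonzero linear form $\epsilon$ on $K$, and set
$$A_\epsilon=A'/(f-\epsilon(f):f\in K),\qquad R_\epsilon=A_\epsilon[\zeta]/(q).$$
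By Lemma 4.4, these are filtered algebras with associated graded algebras $A$ and $R$. The operators $s$ and $\partial$ act on $R_\epsilon$ and induce the original ones on $R$.

Let $\mathcal V$ be the finite, non-empty set of points of $\operatorname{Spec}A_\epsilon$. A point of $\operatorname{Spec}R_\epsilon$ is a pair $(v,z)$, where $v\in\mathcal V$ and $z$ is a root of the polynomial $q$ evaluated at $v$. The involution $s$ sends it to a pair $(v_z,-z)$. We call $v$ and $v_z$ *adjacent*; this relation is symmetric. By (7),
$$L(v_z)=L(v)+2dz,\qquad\text{and } v_z=v \text{ if } z=0.\tag{9}$$

**Lemma 4.5.** *The graph $\mathcal V$ is connected, and the function $L$ is not constant on it.*

*Proof.* Let $\iota\in A_\epsilon$ be the idempotent of a connected component of the graph. Idempotents are determined by their values at points, so $s(\iota)=\iota$. Then (7) gives $(1-2\iota)\partial\iota=0$, and hence $\partial\iota=0$. By (8), the leading term of $\iota$ has degree zero. So $\iota=1$, and the graph is connected.

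The group $\mu_a$ acts on $\mathcal V$ through the grading. As $\epsilon\ne0$, every point of $\mathcal V$ has a nonzero coordinate, whose degree is at most $g<a$. So the action is non-trivial, and $\mathcal V$ has at least two points. Two distinct adjacent points have different values of $L$, by (9). ∎

*Proof of Theorem 4.2.* The sum of the $r$ roots of $q$ at $v$, counted with multiplicity, is $-cL(v)$. Thus (9) gives
$$\sum_zL(v_z)=(r-2cd)\,L(v).$$
Suppose that $c\le0$, and choose $v$ with $|L(v)|$ maximal. This maximum is nonzero by Lemma 4.5. The triangle inequality forces $c=0$ and $L(v_z)=L(v)$ for all $z$. Repeating the argument along the connected graph shows that $L$ is constant, a contradiction. ∎

## 5. Proof of Theorem 1.1

By Propositions 3.5 and 3.7, we may assume that the weights are $1$ and $2$, with multiplicities $r\ge1$ and $1$. By Lemma 3.6(1) and (6), we may identify
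$$Y:=Y_+=Y_-,\qquad N:=N^1_+=N^1_-.$$
Write $\delta=2d$ and $c_1(N)=cL$. Set $e:\mathcal U=\mathbb P(N)\to Y$ and $\zeta=c_1(\mathcal O(1))$.

We first construct a $\mathbb P^1$-fibration on $\mathcal U$, then identify $Y$, and finally recover $X$.

### 5.1. The $\mathbb P^1$-fibration

Let $\overline W$ be the coarse space of $W$. Let $\widetilde W$ be the geometric quotient of the blowup of $X^\circ$ along $X_2\cap X^\circ$, and let $E\subset\widetilde W$ be the image of the exceptional divisor.

Over either $Y_\pm$, the variety $\overline W$ is locally a product with fiber $\mathbb P(1,\dots,1,2)$, and $\widetilde W$ resolves the projection from the vertex. So $\widetilde W$ is smooth and has two $\mathbb P^1$-bundle structures
$$\pi_\pm:\widetilde W\to\mathcal U.$$
The divisor $E$ is a section of both, and both restrict to the same isomorphism $E\simeq\mathcal U$.

**Lemma 5.1.** *There is a smooth $\mathbb P^1$-fibration $\pi:\mathcal U\to\mathcal M$ such that $(\pi_+,\pi_-)$ identifies $\widetilde W$ with $\mathcal U\times_{\mathcal M}\mathcal U$, and $E$ with the diagonal. Its fibers have $L$-degree $d$, and $c_1(T_\pi)=-2\zeta$.*

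*Proof.* We compute with rational divisor classes on $\widetilde W$. Let $u$ be the class of $\mathcal O_W(1)$. By (4), $L_--L_+=2du$, and so $u_{|E}=0$.

The coordinates of degree one on $X^\pm$ generate the ideal of $X_2$, and the pullback of $E$ to the blowup is twice the exceptional divisor. Therefore
$$\pi_\pm^*\zeta=\pm u-\tfrac12E,\qquad E_{|E}=-2\zeta.$$
Since $E$ is a section of $\pi_-$, we have $c_1(T_{\pi_-})=2E+2\pi_-^*\zeta$. For a fiber $C$ of $\pi_+$ we obtain
$$E\cdot C=1,\quad u\cdot C=\tfrac12,\quad L_-\cdot C=d,\quad \pi_-^*\zeta\cdot C=-1,\quad T_{\pi_-}\cdot C=0.$$

In particular, $\pi_-$ maps $C$ birationally onto its image. The bundle $\pi_-^*T_{\mathcal U}|_C$ is the quotient of $T_{\widetilde W}|_C\simeq\mathcal O(2)\oplus\mathcal O^{\dim\mathcal U}$ by a trivial line bundle. It is thus globally generated of degree two. As it receives a nonzero map from $T_C$,
$$\pi_-^*T_{\mathcal U}|_C\simeq\mathcal O(2)\oplus\mathcal O^{\dim\mathcal U-1}.$$

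It follows that $\operatorname{RatCurves}^n(\mathcal U)$ is smooth of dimension $\dim\mathcal U-1$ at each curve $\pi_-(C)$. These curves form a proper family covering $\mathcal U$, so they fill a component $\mathcal M$. By the splitting above, its evaluation morphism is finite and étale. It is an isomorphism, since $\mathcal U$ is simply connected. This defines $\pi$.

The curve $\pi_-(\pi_+^{-1}(x))$ passes through $x$, so it is the fiber of $\pi$ through $x$. Hence $(\pi_+,\pi_-)$ is an isomorphism onto $\mathcal U\times_{\mathcal M}\mathcal U$. The normal bundle of the diagonal is $T_\pi$, so $c_1(T_\pi)=E_{|E}=-2\zeta$. ∎

If $r=1$, then $Y=\mathcal U$ has Picard number one and a $\mathbb P^1$-fibration. So $Y\simeq\mathbb P^1$ and $d=1$. By (3), $X$ is a threefold of index three. As in Proposition 3.5, it is $Q^3$ with the stated action.

From now on we assume $r\ge2$.

### 5.2. The fixed point components

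**Proposition 5.2.** *We have $d=1$ and $Y\simeq\mathrm{LG}(r,2r)$. Moreover, $\pi:\mathcal U\to\mathcal M$ is the family of lines of $Y$.*

*Proof.* Let $C$ be a fiber of $\pi$. The bundle $e^*T_Y|_C$ is globally generated, being a quotient of $T_{\mathcal U}|_C$. Since $c_1(T_e)=r\zeta+cL$, its degree is $r+2-cd$.

We bound this degree from below. A fiber $G$ of $\widetilde W\to Y_+$ is a $\mathbb P^1$-bundle over $\mathbb P^{r-1}$. By Section 2.2 its map to $Y_-$ is generically finite, and this map contracts the section $E\cap G$ to a point.

Along a general ruling $C$, choose the splitting $T_G|_C=\mathcal O(2)\oplus\mathcal O^{r-1}$ so that the second summand is tangent to $E\cap G$ at $E\cap C$. The differential vanishes on that summand at that point. It therefore induces an injection of sheaves
$$\mathcal O(2)\oplus\mathcal O(1)^{r-1}\longrightarrow e^*T_Y|_C.$$
The cokernel is globally generated, so $r+2-cd\geq r+1$. By Theorem 4.2, we conclude that $c=d=1$.

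The fibers of $\pi$ thus map birationally onto free curves of anticanonical degree $r+1$. At these curves, $\operatorname{RatCurves}^n(Y)$ is smooth of dimension $n+r-2$. Those passing through any given point sweep out a variety of dimension $r$. So the image $\mathcal M'$ of $\mathcal M$ has dimension $n+r-2$, and it is a beautiful family.

Let $\pi':\mathcal U'\to\mathcal M'$ be its universal family. The evaluation fibers are smooth of dimension $r-1$, and they are images of the fibers of $e$. By Theorem 2.2 they are projective spaces. By Theorem 2.3, $Y$ is rational homogeneous, and $\mathcal M'$ is its family of lines.

Let $k\in\{1,2,3\}$ be as in Section 2.4, so that $T_{\pi'}$ restricts to $\mathcal O(-k)$ on the evaluation fibers. Its pullback $T_\pi$ restricts to $\mathcal O(-2)$, so $k$ divides $2$.

If $k=1$, then $Y=\mathbb P^r$ and $\mathcal U'=\mathbb P(T_Y)$. The relation defining the cohomology of $\mathbb P(T_Y)$ pulls back to
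$$(2\zeta)^r+(r+1)L(2\zeta)^{r-1}+\dots=0.$$
Comparing with $q$ gives $c=(r+1)/2>1$, a contradiction.

Hence $k=2$ and $Y\simeq\mathrm{LG}(r,2r)$. The map $\mathcal U\to\mathcal U'$ is linear on the evaluation fibers, so it is an isomorphism. ∎

### 5.3. Conclusion

*End of the proof of Theorem 1.1.* Linearize $L$ with weights $2$ on $Y_+$ and $0$ on $Y_-$. It descends to an ample line bundle on $X/\mu_2$. By (4), the map $X^\circ/\mu_2\to\overline W$ is the principal $\mathbb C^*/\mu_2$-bundle associated with $L_--L_+$.

The complement of $X^\circ$ has codimension at least two, and $\widetilde W\to\overline W$ is a birational morphism onto a normal variety. Therefore
$$X/\mu_2\simeq\operatorname{Proj}\bigoplus_{i,j\ge0}H^0(\mathcal U\times_{\mathcal M}\mathcal U,\ iL_++jL_-).$$
Here the grading is by $i+j$, and the bigrading determines the action. By Proposition 5.2, the right-hand side depends only on $r$.

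The subvariety $X_2$ has codimension $r\geq2$ in the simply connected manifold $X$. So $X\setminus X_2$ is the universal cover of the smooth locus of $X/\mu_2$, and $X$ is the normalization of $X/\mu_2$ in this cover. A lifting of the action of the connected group $\mathbb C^*$ is unique.

Thus $X$ and its action depend only on $r$. Since $\mathrm{LG}(r+1,2r+2)$ satisfies the same hypotheses, it is equivariantly isomorphic to $X$. ∎

*Proof of Corollary 1.2.* We may assume that the action is not equalized. The orbit closures are the supports of a proper family of cycles. By [Ko, IV.4.16], their chains define an almost holomorphic fibration. Its general fiber $F$ is smooth, projective, invariant, and connected by chains of orbit closures.

The fiber $F$ contains the fibers of $X^\pm\to Y_\pm$ that it meets, so it has the same nonzero weights as $X$. At each fixed point component of $F$, all these weights have the same sign. Hence the only fixed point components of $F$ are its source and its sink.

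By (3), all orbit closures in $F$ are numerically proportional. So $F$ has Picard number one, by [Ko, IV.3.13.3], and Theorem 1.1 applies to it. ∎

## 6. Orbifolds with nef tangent bundle

Let $W_r$ be the quotient stack of Section 2.2 for the action of Example 2.4 on $X=\mathrm{LG}(r+1,2r+2)$, with $r\ge2$. Let $\overline W_r$ be its coarse space. By Lemma 5.1 and Proposition 5.2, $\overline W_r$ is the normalization of
$$\{(\Lambda,\Lambda')\in\mathrm{LG}(r,2r)^2:\ \dim(\Lambda\cap\Lambda')\ge r-1\}.$$

*Proof of Theorem 1.3.* The dimension is $\dim X-1=r(r+3)/2$. The bundle $-K_X=(r+2)L$ has weights $\pm(r+2)$ on $Y_\pm$. So, by (4),
$$-K_{W_r}\equiv\frac{r+2}{2}\,(p_+^*L_++p_-^*L_-),$$
which is ample.

(1) Each $p_\pm$ is locally trivial with fiber the weighted projective stack $\mathbb P(1,\dots,1,2)$. The stacky locus $\Sigma$ is a $\mu_2$-gerbe over $Y=\mathrm{LG}(r,2r)$, of codimension $r$, and $\mu_2$ acts by $-1$ on its normal bundle. The claims about the singularities follow from the Reid–Tai criterion. As $r\ge2$, the stack $W_r$ is the canonical orbifold structure of $\overline W_r$.

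(2) The group $\mathrm{Sp}(V)$ commutes with $\mathbb C^*$, so it acts on $W_r$. The complement of $\Sigma$ parametrizes ordered pairs of distinct points on a line of $Y$. The group is transitive on lines, and the stabilizer of a line acts on it through $\mathrm{PGL}_2$. Hence $W_r\setminus\Sigma$ is a single orbit, and global vector fields generate $T_{W_r}$ there.

On a curve not contained in $\Sigma$, the pullback of $T_{W_r}$ is therefore generically globally generated, hence nef.

Along $\Sigma$, the action of $\mu_2$ splits the tangent bundle as
$$T_{W_r}|_\Sigma\simeq T_Y\oplus\big(S^\vee\otimes\mathcal O_{W_r}(1)|_\Sigma\big).$$
The bundles $T_Y$ and $S^\vee$ are globally generated, and $\mathcal O_{W_r}(2)|_\Sigma$ is trivial by Lemma 3.6(1). So $T_{W_r}$ is also nef on curves contained in $\Sigma$.

(3) The smooth locus of $\overline W_r$ is the quotient of $X\setminus X_2$ by a free action of the connected group $\mathbb C^*$. It is simply connected because $X\setminus X_2$ is.

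(4) By (3) and purity of the branch locus, it is enough to show that $\overline W_r$ itself is not such a product. If it were, one factor would be singular. The projection onto that factor would be a contraction with singular target, and not an isomorphism, because $\overline W_r$ has Picard number two. But the two extremal contractions of $\overline W_r$ are $p_+$ and $p_-$, and their targets are smooth. ∎
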